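\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\dif}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Op}{\mathbb{O}_p}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ula}{{\underline{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\END}{\mathrm{END}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\nh}{\mathrm{NH}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\df}{\mathrm{def}}
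\newcommand{\lpsi}{\overleftarrow{\psi}}
\newcommand{\rpsi}{\overrightarrow{\psi}}

\title{$p$-DG Webster algebras and tensor products of Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We categorify arbitrary tensor products of Weyl modules at a prime root of unity, for every symmetric Kac--Moody algebra, using $p$-DG Webster algebras. Passing to the idempotent completion, which is the compact derived category, can enlarge the Grothendieck group. For odd $p$ and restricted weights in simply-laced type, we show that it does so exactly when some factor is not minuscule. For $\mf{sl}_2$ we prove that a deformation removes this defect for all weights.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}
\subsection{Background}
A graded algebra in characteristic $p$ with a $p$-nilpotent derivation of degree two has a derived category \cite{Kh,Qi1}. The Grothendieck group of its compact objects is a module over
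\[
\Op=\Z[q]/(1+q^2+\cdots+q^{2p-2}).
\]
Khovanov and Qi \cite{KQ} found such a derivation on the Khovanov--Lauda--Rouquier algebras of simply-laced type. It has been used to categorify quantum $\mf{sl}_2$ \cite{KQ,EQ1,EQ2} and the positive half of quantum $\mf{sl}_3$ \cite{St} at prime roots of unity.

For generic $q$, Webster's algebras \cite{Web} categorify all tensor products of integrable highest weight modules. At a prime root of unity, tensor products have been studied for $\mf{sl}_2$. Khovanov, Qi and Sussan \cite{KQS} considered two Weyl modules. Qi and Sussan \cite{QS} then showed that the compact derived categories of $p$-DG quiver Schur algebras, or equivalently of $p$-DG Webster algebras, categorify $V_1^{\otimes l}$. Their proof uses quasi-heredity, which is lost for other tensor factors, and they pose the case of arbitrary factors as a problem.

The usual substitute for quasi-heredity has been a theorem of \cite{EQ1} on the Grothendieck groups of positively graded $p$-DG algebras. Qi \cite{Qi2} has recently shown that this theorem needs an additional hypothesis. He proves it when the grading has a gap between $0$ and $2p-2$, and he uses traces to detect extra classes for the algebra $\Bbbk[x,y]/(x^2,y^2)$. Webster algebras are in general not positively graded, and have no such gap.

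\subsection{Summary}
Let $\mf g$ be a symmetric Kac--Moody algebra, let $\ula=(\lambda_1,\dots,\lambda_r)$ be dominant weights, and let $V_\ula=V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_r}$ be the tensor product of the Weyl modules over $\Op$. Write $T^\ula$ for the $p$-DG Webster algebra and $\dot T^\ula$ for its thick version, which has idempotents for divided powers. Inside the compact derived category $\D^c$, let $\D^f$ be the triangulated subcategory generated by the standard projective modules. Thus $\D^c$ is the idempotent completion of $\D^f$. Forgetting the differential gives a map $\chi\colon K_0(\D^c)\to V_\ula$.

Our first result has no restriction on $\mf g$, $\ula$ or $p$.

\begin{thm*}[\ref{thm-main}]
For each simple root, the $p$-DG $2$-category $\dot{\mc U}$ of \cite{EQ2} acts on $\D^f(\dot T^\ula)$ and on $\D^c(\dot T^\ula)$. The map $\chi$ restricts to an isomorphism of modules over Lusztig's quantum group
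\[
K_0\bigl(\D^f(\dot T^\ula)\bigr)\cong V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_r},
\]
and $K_0(\D^c(\dot T^\ula))\cong V_\ula\oplus\ker\chi$.
\end{thm*}

The direct generalization of \cite{QS} would assert that $\ker\chi=0$. This is false, and in the range of weights most relevant to quantum topology we determine exactly when it holds.

\begin{thm*}[\ref{thm-minuscule} and \ref{thm-converse}]
If every $\lambda_j$ is minuscule, then
\[
K_0\bigl(\D^c(T^\ula)\bigr)=K_0\bigl(\D^c(\dot T^\ula)\bigr)\cong V_\ula .
\]
Conversely, suppose that $\mf g$ is simply-laced, $p$ is odd and $\langle\lambda_j,\alpha_i^\vee\rangle<p$ for all $i,j$. If some $\lambda_j$ is not minuscule, then $\chi$ is not injective, for either algebra.
\end{thm*}

For $\mf g=\mf{sl}_2$ and all $\lambda_j=1$, the first part is the main theorem of \cite{QS}. The second part applies already to the cyclotomic nilHecke algebra $\nh_1^d=\Bbbk[x]/(x^d)$ with $2\le d<p$. In particular, the identification $K_0(\oplus_n\D^c(\nh_n^d))\cong V_d$ stated in \cite[Theorem 6.5]{KQS}, and quoted in \cite{QS}, does not hold for these $d$. The main theorem of \cite{QS} is not affected.

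For $\mf{sl}_2$ we also obtain an idempotent complete categorification of every tensor product. Let $\dot\TT^{\mathbf d}$ be the thick Webster algebra deformed over the symmetric polynomials attached to the red strands.

\begin{thm*}[\ref{thm-deformed}]
For all $p$ and all $\mathbf d=(d_1,\dots,d_r)$, the $p$-DG $2$-category $\dot{\mc U}$ acts on $\D^c(\dot\TT^{\mathbf d})$, and
\[
K_0\bigl(\D^c(\dot\TT^{\mathbf d})\bigr)\cong V_{d_1}\otimes\cdots\otimes V_{d_r}.
\]
\end{thm*}

We do not compute $\ker\chi$ when it is nonzero, and we do not decide its vanishing outside the cases above. None of our proofs uses the positivity theorem of \cite{EQ1}.

\subsection{Organization}
Section \ref{sec-quantum} establishes a universal property of $V_\ula$ that involves only rank one relations. It replaces the explicit decompositions of projective modules used in earlier work. Section \ref{sec-hopf} collects the hopfological tools. In Section \ref{sec-webster} we construct the categorical action and prove the first theorem. The compact derived category is studied in Section \ref{sec-compact}, and the deformed algebras in Section \ref{sec-deformed}.

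\section{The quantum group at a root of unity}\label{sec-quantum}
\subsection{Weyl modules}
Let $(a_{ij})_{i,j\in I}$ be a symmetric generalized Cartan matrix, realized with linearly independent simple roots $\alpha_i$. For a weight $\mu$, put $\mu^i=\langle\mu,\alpha_i^\vee\rangle=(\mu,\alpha_i)$. Let $\dot U$ be Lusztig's idempotented integral form \cite{Lu}, specialized to $\Op$. The Weyl module $V_\lambda$ is the specialization of the integral form of the simple module with highest weight vector $v_\lambda$. Tensor products are formed using
\[
\Delta(E_i)=E_i\otimes1+K_i^{-1}\otimes E_i,\qquad \Delta(F_i)=1\otimes F_i+F_i\otimes K_i .
\]

Let $\dot U_i$ be the rank one algebra generated by $E_i^{(a)}$, $F_i^{(a)}$ and the idempotents $1_\mu$. Besides the weight relations, its defining relations are the following, where $t=\mu^i-a+b$:
\begin{gather}
E_i^{(a)}E_i^{(b)}={a+b\brack a}E_i^{(a+b)},\qquad F_i^{(a)}F_i^{(b)}={a+b\brack a}F_i^{(a+b)},\label{eq-div}\\
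E_i^{(b)}F_i^{(a)}1_\mu=\sum_k{t\brack k}F_i^{(a-k)}E_i^{(b-k)}1_\mu\qquad(t\ge0),\label{eq-EF}\\
F_i^{(a)}E_i^{(b)}1_\mu=\sum_k{-t\brack k}E_i^{(b-k)}F_i^{(a-k)}1_\mu\qquad(t\le0).\label{eq-FE}
\end{gather}
For fixed $\mu$ and $t$, the last two formulas are mutually inverse unitriangular systems, so both hold for all $t$.

\begin{defn}
A \emph{weak module} is a weight graded $\Op$-module with an integrable action of each $\dot U_i$, such that $E_j^{(b)}$ commutes with $F_i^{(a)}$ for $i\neq j$. No Serre relations are imposed. All maps below preserve weights.
\end{defn}

We need two facts about the canonical basis $\{G(b)\mid b\in\mc B\}$ of $V_\lambda$.
\begin{enumerate}
\item[(K1)] Fix $i$. The $G(b)$ whose $i$-string has more than $m$ elements span a $\dot U_i$-submodule $V^{\ge m}$. The quotient $V^{\ge m}/V^{\ge m+1}$ is a direct sum of rank one Weyl modules of highest weight $m$, and the strings with $m+1$ elements give their standard bases. See \cite{Ka1} and \cite[Chapter 27]{Lu}.
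\item[(K2)] Given $i_1,i_2,\ldots\in I$, let $\mc B_0$ consist of the highest element, and let $\mc B_k$ be the closure of $\mc B_{k-1}$ under $\tilde f_{i_k}$. The span $W_k$ of the $G(b)$ with $b\in\mc B_k$ is stable under all $E_j^{(a)}$ and under the $F_{i_k}^{(a)}$. The finite set $\mc B_k$ meets any $j$-string in the empty set, in its top element, or in the whole string. See \cite[Section 3]{Ka2}.
\end{enumerate}

\subsection{A universal property}
The next argument is an integral version of the familiar construction of Demazure modules by successive induction.

\begin{prop}\label{prop-universal}
Let $V'$ be a tensor product of Weyl modules, and let $M$ be a weak module. Every linear map $V'\otimes v_\lambda\to M$ commuting with all $E_j^{(a)}$ extends to a map of weak modules $V'\otimes V_\lambda\to M$. Moreover, $V'\otimes v_\lambda$ generates $V'\otimes V_\lambda$ under the $F_j^{(a)}$.
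\end{prop}

\begin{proof}
Choose $i_1,i_2,\ldots$ so that each element of $I$ occurs infinitely often. Then $V_\lambda=\bigcup_kW_k$. Fix $k\geq1$ and put $i=i_k$. Call a map an \emph{$E$-map} if it commutes with the $E_i^{(a)}$.

We first show that an $E$-map $\phi$ from $W_{k-1}$ to an integrable $\dot U_i$-module $N$ has a unique $\dot U_i$-linear extension to $W_k$. By (K2), the set $\mc B_k$ is the union of the $i$-strings whose top element lies in $\mc B_{k-1}$. By (K1) and descending induction on the length of these strings, $W_{k-1}$ generates $W_k$. This gives uniqueness. It also shows that the submodule $\widehat W\subset W_k\oplus N$ generated by the graph of $\phi$ surjects onto $W_k$.

By (K1) and (K2), the module $W_{k-1}$ has a filtration stable under the $E_i^{(a)}$ with one subquotient for each string in $\mc B_k$. For a string with $m+1$ elements, the subquotient is either the rank one Weyl module of highest weight $m$ or its highest weight line. Consider the corresponding subquotient of the filtration of $\widehat W$ generated by this one. It is integrable and its $i$-weights are at most $m$. They are therefore at least $-m$, by Lusztig's symmetry \cite[Chapter 41]{Lu}. In the case of a line, it is spanned by the vectors $F_i^{(a)}u$, $0\le a\le m$, for a highest weight vector $u$. In the other case it is generated by a vector $u$ of weight $-m$, and so it is spanned by the $E_i^{(a)}u$, $0\le a\le m$. Hence $\widehat W$ is spanned by $|\mc B_k|$ elements. Since $W_k$ is free of this rank, the surjection $\widehat W\to W_k$ is bijective. This provides the extension.

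Next, $V'$ is a direct sum of $\dot U_i$-modules $Y$ that are free of finite rank over $\Op$, one for each coset of $\Z\alpha_i$. The natural bijection $\Hom(Y\otimes Z,N)\cong\Hom(Z,Y^*\otimes N)$ respects both $E$-maps and $\dot U_i$-linear maps. It follows that every $E$-map $V'\otimes W_{k-1}\to N$ extends uniquely to a $\dot U_i$-linear map on $V'\otimes W_k$. Applying uniqueness to a quotient module, we get
\begin{equation}\label{eq-span}
V'\otimes W_k=\sum_aF_i^{(a)}(V'\otimes W_{k-1}).
\end{equation}

Now suppose that the given map has been extended to $V'\otimes W_{k-1}$ so as to commute with all $E_j^{(b)}$. Extend it $\dot U_i$-linearly to $V'\otimes W_k$. By \eqref{eq-span} and the mixed commutation relations, the extension commutes with $E_j^{(b)}$ for $j\ne i$ as well. In the limit we obtain a map on $V'\otimes V_\lambda$. It commutes with each $F_j^{(a)}$, because $j=i_k$ for arbitrarily large $k$. The last assertion follows from \eqref{eq-span}.
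\end{proof}

\section{Elements of hopfological algebra}\label{sec-hopf}
\subsection{Derived categories}\label{subsec-derived}
Let $\Bbbk$ be a field of characteristic $p$, and let $H=\Bbbk[\dif]/(\dif^p)$ with $\deg\dif=2$. Modules are graded right modules unless stated otherwise, and $qM$ denotes $M$ shifted up by one. A $p$-DG module over $A$ is a module over the smash product $A\#H$. It is \emph{acyclic} if it is free over $H$. We refer to \cite{Qi1} for the homotopy category $\mc H(A)$, the derived category $\D(A)$ and bar resolutions. In both categories $[2]\cong q^{-2p}$. A module $M$ is \emph{cofibrant} if it is projective over $A$ and $\HOM_A(M,\mbox{-})$ preserves acyclicity \cite[Corollary 6.9]{Qi1}.

Our algebras are bounded below and finite-dimensional in each degree. Each comes with a decomposition of $1$ into orthogonal idempotents $e$ satisfying $\dif e=0$; this is the trivial decomposition if none is specified.

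\begin{defn}
Let $\mc K(A)\subset\mc H(A)$ consist of the modules that are finitely generated and projective over $A$. Let $\D^f(A)$ be the triangulated subcategory generated by the grading shifts of the modules $eA$, and let $\D^c(A)$ be its closure under direct summands.
\end{defn}

The localization functor identifies $\D^c(A)$ with the category of compact objects of $\D(A)$, and finitely generated cofibrant modules are compact \cite[Section 7]{Qi1}. Fitting's lemma splits homotopy idempotents on finitely generated modules (compare \cite[Section 2]{Qi2}), so
\[
\D^f(A)\subset\D^c(A)\subset\mc K(A).
\]
The group $K_0(\mc K(A))$ has one generator for each module, and its relations come from short exact sequences and contractible modules. The contractible modules in $\mc K(A)$ are projective over $A\#H$.

\subsection{Heredity chains}
The following is a variant of the arguments in \cite[Section 4]{QS}. Let $A$ be finite-dimensional. A \emph{heredity chain} is a sequence of ideals $0=J_0\subset\cdots\subset J_m$ with $J_s=J_{s-1}+A\epsilon_sA$, where $\epsilon_s$ is an idempotent killed by $\dif$. We require, for $A_s=A/J_{s-1}$, that $\epsilon_sA_s\epsilon_s=\Bbbk$ and that multiplication $A_s\epsilon_s\otimes\epsilon_sA_s\to J_s/J_{s-1}$ is bijective. We do not require $J_m=A$.

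\begin{lem}\label{lem-heredity}
Let $M$ be a $p$-DG module that is projective over $A$.
\begin{enumerate}
\item[(i)] If $M$ is finitely generated, then $MJ_m$ lies in the triangulated subcategory of $\D(A)$ generated by the shifts of the $\epsilon_sA$.
\item[(ii)] If $M$ is acyclic, then $MJ_m$ has a finite filtration with contractible subquotients.
\end{enumerate}
\end{lem}

\begin{proof}
Since $M$ is flat, there are isomorphisms of $p$-DG modules
\[
MJ_s/MJ_{s-1}\cong(M/MJ_{s-1})\epsilon_s\otimes(\epsilon_sA/\epsilon_sJ_{s-1}).
\]
Part (i) follows by induction on $m$, the hypothesis being applied also to $\epsilon_mA$. For (ii), suppose that $M/MJ_{s-1}$ is acyclic. Then the first tensor factor is a contractible $p$-complex. Hence $MJ_s/MJ_{s-1}$ is contractible and $M/MJ_s$ is acyclic.
\end{proof}

\subsection{Truncated polynomial algebras}
Let $B=\Bbbk[x]/(x^d)$ with $\dif x=x^2$, where $2\le d<p$. On any $p$-DG $B$-module we have
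\begin{equation}\label{eq-twist}
(\dif+ax)^p=\dif^p+(a^p-a)x^p=0\qquad(a\in\Bbbk).
\end{equation}
Let $M_a$ be the module $B$ with differential $\dif+ax$.

\begin{prop}\label{prop-twist}
Each $M_a$ lies in $\D^c(B)$. In particular, if $(N,\dif)$ is an acyclic $B$-module, then so is $(N,\dif-ax)=\HOM_B(M_a,N)$.
\end{prop}

\begin{proof}
Put $\Omega_0=M_a$, and define $\Omega_{n+1}$ by the exact sequence
\[
0\longrightarrow\Omega_{n+1}\longrightarrow\Omega_n\otimes B\longrightarrow\Omega_n\longrightarrow0 .
\]
All these modules are free of finite rank over $B$, so we obtain maps $\Omega_n\to\Omega_{n+1}[1]$ in $\mc H(B)$ whose cones lie in $\D^f(B)$. The sequence also splits over $H$, by $m\mapsto m\otimes1$. Hence the mapping telescope $N$ of $\Omega_0\to\Omega_1[1]\to\cdots$ is acyclic, and $\Omega_n\cong M_a\otimes(B/\Bbbk)^{\otimes n}$ as $p$-complexes. It suffices to prove that $N$ is contractible. Indeed, $M_a\to\Omega_n[n]$ is then zero for large $n$, and so $M_a$ is a summand of its cocone, which lies in $\D^f(B)$.

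The $p$-complex $B/\Bbbk$ is a single Jordan block whose degrees are symmetric about $d$. By the tensor product rule for Jordan blocks \cite[Section 2.1]{KQ}, the non-free blocks of $(B/\Bbbk)^{\otimes n}$ are centered in degree $nd$. The shift $[1]$ lowers the center of a non-free block by $p$. Since $d<p$, the degrees of the non-free part of $\Omega_n[n+1]$ tend to $-\infty$.

Now $W=N\otimes_B\Bbbk$ is the telescope of the $p$-complexes $(\Omega_n\otimes_B\Bbbk)[n]$, and the cones of its successive maps are the $\Omega_n[n+1]$. Consequently $W=W'\oplus(U\otimes H)$, where $W'$ has no free summands, is bounded above, and is finite-dimensional in each degree. A lift of $U$ to $N$ gives a map $U\otimes(B\#H)\to N$. It is injective modulo $x$, hence split injective over $B$, and its source is contractible. Passing to the cokernel, we may assume that $W=W'$. Then $N$ is finite-dimensional in each degree.

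Let $N_t$ be $N\otimes\Bbbk(t)$ with differential $\dif+tx$. Acyclicity says that in each degree the ranks of the outgoing $\dif$ and the incoming $\dif^{p-1}$ add up to the dimension. Ranks do not increase under specialization, so $N_t$ is acyclic. The same is then true of $N_{t+1}$. Multiplication by $x$ gives an exact sequence of $p$-complexes
\[
0\longrightarrow q^{2d}W\otimes\Bbbk(t)\longrightarrow q^2N_{t+1}\xrightarrow{\ x\ }N_t\longrightarrow W\otimes\Bbbk(t)\longrightarrow0 .
\]
Over $\Bbbk(t)$, therefore, $W$ is homotopy equivalent to $q^{2d}W[2]\cong q^{2d-2p}W$. Neither has a free summand, so they are isomorphic. As $W$ is bounded above and $d\ne p$, this forces $W=0$. Hence $N=0$.
\end{proof}

\subsection{A trace}
Traces of differentials were used to detect classes in $p$-DG Grothendieck groups in \cite{Qi2}. The next lemma is a version of that idea which does not assume positivity.

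\begin{lem}\label{lem-trace}
Let $A$ be a finite-dimensional $p$-DG algebra with $\dif$-stable radical. Suppose that the indecomposable projectives are represented, up to shift and without repetition, by modules $Q_s=e_sA$ with $\dif e_s=0$ and $(e_sAe_s)^0=\Bbbk$. Let $\tau\colon A\to\Bbbk$ be a trace of degree $-2$. Then there is a homomorphism $c\colon K_0(\mc K(A))\to\Bbbk$ such that
\[
c[(Q_s,\dif+\theta)]=\tau(\theta)
\]
whenever $\theta\in e_sAe_s$ has degree two and $(\dif+\theta)^p=0$.
\end{lem}

\begin{proof}
Identify the underlying module of $M\in\mc K(A)$ with a direct sum $M_0$ of shifts of the $Q_s$. Then $\theta=\dif_M-\dif_{M_0}$ is a matrix over $A$. Let $c(M)=\tau(\theta)$, where $\tau$ is applied to the sum of the diagonal entries. Changing the identification by an automorphism $g$ of $M_0$ changes $c(M)$ by $\tau(g^{-1}\dif g)$. This expression is additive in $g$, and it vanishes on diagonal scalar matrices and on elementary matrices. These generate all automorphisms by Gaussian elimination. Thus $c$ is well defined, and it is clearly additive on short exact sequences.

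Modulo $\rad A$, the projective $A\#H$-module $Q_s\otimes H$ becomes $L_s\otimes H$, where $L_s$ is the simple head of $Q_s$. The latter module is indecomposable, hence so is the former. Therefore every contractible module in $\mc K(A)$ is a sum of shifts of the $Q_s\otimes H$, on which $c$ vanishes.
\end{proof}

\begin{example}
Take $A=B$ as in Proposition \ref{prop-twist}, and let $\tau$ be the coefficient of $x$. Then $c([M_a]-[M_0])=a$. Thus $K_0(\D^c(B))$ has the additive group of $\Bbbk$ as a quotient, with all of $\D^f(B)$ mapping to zero.
\end{example}

\subsection{Symmetric polynomials}
Let $\Sym_n=\Bbbk[\mathtt e_1,\dots,\mathtt e_n]$ be the algebra of symmetric polynomials, with the differential induced by $\dif x_i=x_i^2$. By \cite[Section 2]{EQ2}, the inclusion $\Bbbk[\mathtt e_m^p : p\mid m,\ m\le n]\subset\Sym_n$ is a quasi-isomorphism.

\begin{lem}\label{lem-sym}
Let $C$ be a finite tensor product of algebras $\Sym_n$. Then $\D^f(C)=\D^c(C)$. Every $p$-DG module that is free of finite rank over $C$ is quasi-isomorphic to an object of $\D^f(C)$.
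\end{lem}

\begin{proof}
Let $C^\circ\subset C$ be the tensor product of the subalgebras above. Restriction is an equivalence $\D(C)\to\D(C^\circ)$ taking $C$ to $C^\circ$ \cite[Section 8]{Qi1}. A finitely generated $p$-DG $C^\circ$-module is filtered by the kernels of the powers of $\dif$. The subquotients have zero differential and admit finite free resolutions. So every such module lies in $\D^f(C^\circ)$, up to quasi-isomorphism. This applies to all compact objects and proves the first claim.

If $p\nmid m$, then $\mathtt e_m^p$ is a cycle whose degree is not a multiple of $2p^2$. As $C^\circ$ vanishes in that degree, $\mathtt e_m^p$ lies in the image of $\dif^{p-1}$. It therefore acts null-homotopically on every $p$-DG $C$-module. These elements form a regular sequence on a free module $N$. Dividing by them one at a time, we find that $N$ is a summand in $\D(C)$ of the final quotient. That quotient is finitely generated over $C^\circ$, so $N$ is compact.
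\end{proof}

\section{\texorpdfstring{$p$}{p}-DG Webster algebras}\label{sec-webster}
\subsection{Definitions}
We define the Webster algebra through its faithful polynomial representation \cite[Section 4]{Web}. Choose integers $h_{ij}\ge0$ with $h_{ii}=0$ and $h_{ij}+h_{ji}=-a_{ij}$ for $i\ne j$. Let $\kappa$ range over the words made of the red letters $\lambda_1,\dots,\lambda_r$, in this order, and black letters $i_1,\dots,i_n\in I$. The weight of $\kappa$ is $\sum\lambda_j-\sum\alpha_{i_k}$. Put
\[
\Pol=\bigoplus_\kappa\Bbbk[x_1,\dots,x_n]1_\kappa .
\]
The algebra $\widetilde T^\ula$ is generated by the projections $e(\kappa)$, the dots $x_k$, and the following crossings of adjacent strands.
\begin{itemize}
\item The crossing $\psi_k$ of black strands with labels $i=i_k$ and $j=i_{k+1}$. It acts by $(x_k-x_{k+1})^{-1}(1-s_k)$ if $i=j$, and by $(x_k-x_{k+1})^{h_{ij}}s_k$ otherwise.
\item The crossing $\rpsi$ moving a black strand to the right past a red one. It acts as the identity on polynomials.
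\item The crossing $\lpsi$ moving the $k$th black strand, with label $i$, to the left past the red strand $\lambda_j$. It acts by $x_k^{\lambda_j^i}$.
\end{itemize}
The \emph{Webster algebra} $T=T^\ula$ is the quotient by the $e(\kappa)$ for which $\kappa$ begins with a black letter. It is graded as in \cite{Web}, and it is the direct sum of its weight components $T_\mu$. We form all module categories one weight at a time and then take their direct sum.

Define an operator on $\Pol$ by
\begin{equation}\label{eq-poldif}
\dif(f1_\kappa)=\Bigl(\sum_kx_k^2\frac{\partial f}{\partial x_k}+\omega_\kappa f\Bigr)1_\kappa,\qquad
\omega_\kappa=\sum_{k<l}(h_{i_ki_l}-\delta_{i_ki_l})x_k .
\end{equation}
Its $p$th power is zero, because $\omega_\kappa$ has integer coefficients. Computing commutators with the generators, with $i$ and $j$ as in the list above, gives
\begin{equation}\label{eq-dif}
\dif e(\kappa)=0,\quad\dif x_k=x_k^2,\quad\dif\psi_k=\delta_{ij}-a_{ij}x_k\psi_k,\quad
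\dif\rpsi=0,\quad\dif\lpsi=\lambda_j^i\,x_k\lpsi .
\end{equation}
Thus $\widetilde T$ and $T$ are $p$-DG algebras. On black strands this is the differential of \cite{KQ}. For $\mf{sl}_2$ with all $\lambda_j=1$, it is the differential of \cite{QS}.

The nilHecke idempotent $e_a=x_1^{a-1}\cdots x_{a-1}\psi_{w_0}$ satisfies $\dif e_a=-\sum_k(k-1)e_ax_k$. Given a word in red letters and symbols $i^{(a)}$, replace each $i^{(a)}$ by $a$ black strands carrying $e_a$. The resulting idempotent generates a $p$-DG right ideal of $T$. With its usual grading shift, we call this ideal a \emph{monomial}. It is \emph{thin} if all $a$ equal $1$.

\begin{defn}
The \emph{thick Webster algebra} $\dot T_\mu$ is the $p$-DG endomorphism algebra of the direct sum of the monomials of weight $\mu$.
\end{defn}

The algebras $T$ and $\dot T$ have equivalent abelian categories of $p$-DG modules, and we identify $\mc K(T)=\mc K(\dot T)$. Their derived categories may differ, since acyclicity is tested on different idempotents. Inside $\mc K(T)$, the category $\D^f(T)$ is generated by the thin monomials, and $\D^f(\dot T)$ by all monomials.

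\subsection{The underlying categorification}
Let $\mf F_i$ and $\mf R$ be the induction functors that add, on the far right, a black strand with label $i$ or the red strand $\lambda_r$. Let $\mf E_i$ be the right adjoint of $\mf F_i$. It multiplies a module by the sum of the $e(\kappa)$ ending in $i$. Write $\eta$ and $\varepsilon$ for the unit and counit. We use the customary grading shifts and mostly suppress them.

To a word $\kappa$ attach the tuple $\bmu=(\mu_1,\dots,\mu_r)$, where $\mu_j$ is $\lambda_j$ minus the roots of the black strands between the $j$th red strand and the next one. Let $e_\bmu$ be the sum of the $e(\kappa)$ with tuple $\bmu$. For tuples with the same sum, write $\bmu'\preceq\bmu$ if $\mu_1'+\cdots+\mu_j'\le\mu_1+\cdots+\mu_j$ for all $j$.

\begin{thm}[Webster {\cite[Sections 4 and 5]{Web}}]\label{thm-web}
Forget the differential.
\begin{enumerate}
\item[(W1)] Any choice of reduced crossing diagrams, one for each permutation of the strands preserving the order of the red ones, gives a basis of $\widetilde T$ over the polynomials in the dots. Each $T_\mu$ is finite-dimensional.
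\item[(W2)] The functors $\mf E_i$ and $\mf F_i$ preserve projectives and define a categorical action of $\mf g$. That is, the crossing $\sigma_{ij}\colon\mf F_i\mf E_j\to\mf E_j\mf F_i$ is invertible for $i\ne j$. In a weight $\mu$ with $m=\mu^i$, so is
\begin{align*}
(\sigma_{ii},\eta,x\eta,\dots,x^{m-1}\eta)&\colon\mf F_i\mf E_i\oplus\mathrm{Id}^{\oplus m}\to\mf E_i\mf F_i&&\text{if }m\ge0,\\
(\sigma_{ii},\varepsilon,\varepsilon x,\dots,\varepsilon x^{-m-1})&\colon\mf F_i\mf E_i\to\mf E_i\mf F_i\oplus\mathrm{Id}^{\oplus-m}&&\text{if }m\le0.
\end{align*}
\item[(W3)] The Grothendieck group of graded projective modules is the $\Z[q^{\pm1}]$-form of $V_\ula$. The functors $\mf E_i$, $\mf F_i$ and $\mf R$ induce $E_i$, $F_i$ and $(\mbox{-})\otimes v_{\lambda_r}$.
\item[(W4)] The algebra $T$ is standardly stratified. Namely, let $\Xi$ be a set of tuples closed downwards under $\preceq$, and let $\bmu$ be minimal outside $\Xi$. Let $\bar T$ be the quotient of $T$ by the $e_{\bmu'}$ with $\bmu'\in\Xi$, and put $e=e_\bmu$. Then juxtaposition gives $e\bar Te\cong\bigotimes_jT^{(\lambda_j)}_{\mu_j}$. The module $\bar Te$ is projective over this algebra, and $\bar Te\otimes_{e\bar Te}e\bar T\cong\bar Te\bar T$.
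\end{enumerate}
\end{thm}

The crossing $\lpsi$ also gives a map $\mf R\mf E_i\to\mf E_i\mf R$. On projective modules it is surjective by (W1), hence bijective by (W3). Since (W3) holds over both $\mathbb F_p$ and its algebraic closure, the simple $T$-modules are absolutely irreducible.

The next proof uses that $\dif$ integrates to an action of the additive group, a point of view emphasized in \cite{EQ3}.

\begin{lem}\label{lem-simples}
The radical of $T$ is $\dif$-stable, and every simple $T$-module has a $p$-DG structure.
\end{lem}

\begin{proof}
Write $\omega_\kappa=\sum_k\omega_kx_k$ with $\omega_k\in\Z$. Define an automorphism $g=1+t\dif+\cdots$ of $\Pol[[t]]$ by
\[
g(f1_\kappa)=f\Bigl(\frac{x_1}{1-tx_1},\dots,\frac{x_n}{1-tx_n}\Bigr)\prod_k(1-tx_k)^{-\omega_k}\,1_\kappa .
\]
Conjugation by $g$ fixes $e(\kappa)$. It multiplies each dot, each red crossing and each crossing of distinct labels by a power series in the dots. For equal labels, $g\psi_kg^{-1}$ commutes with $s_k$-invariant polynomials, so its coefficients lie in the algebra generated by $\psi_k$ and the dots. We obtain automorphisms of $\widetilde T_\mu[[t]]$ and of $T_\mu[[t]]$. The latter preserves the largest nilpotent ideal $(\rad T_\mu)[[t]]$. Taking the coefficient of $t$ shows that $\dif$ preserves $\rad T_\mu$.

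It follows that $\dif$ acts on the matrix algebra $\END_\Bbbk(L)$ for each simple module $L$. This action is the commutator with an operator of degree two. The $p$th power of that operator is a scalar of nonzero degree, and so it vanishes.
\end{proof}

If $M\in\mc K(T)$ is contractible, then so is the $p$-complex $\HOM_T(M,L)$ for every simple $L$. Hence the graded multiplicity of each indecomposable projective in $M$ vanishes in $\Op$. By (W3), forgetting the differential defines a homomorphism
\[
\chi\colon K_0(\mc K(T^\ula))\longrightarrow V_\ula .
\]

\subsection{Functors \texorpdfstring{$\mf E$}{E} and \texorpdfstring{$\mf F$}{F}}
The functors $\mf F_i$ and $\mf R$ are induction along $p$-DG algebra maps. On $\mf E_iM$ we use the twisted differential
\begin{equation}\label{eq-Etwist}
m\longmapsto\dif(m)+(1-\mu^i)\,mx,
\end{equation}
where $\mu$ is the weight of $\mf E_iM$ and $x$ is the dot on the removed strand. The coefficient is an integer, so this operator is $p$-nilpotent. For cyclotomic nilHecke algebras it is the twist used in \cite{KQS,QS}.

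Let $(\mc U,\dif)$ be Lauda's $2$-category for $\mf{sl}_2$ with the differential of \cite{EQ1}; see \cite[Section 5.1]{QS}. On upward strands the differential is given by \eqref{eq-dif}. On the clockwise cup $\eta$ and the counterclockwise cap $\varepsilon$ with outer weight $m$, it is
\begin{equation}\label{eq-cupcap}
\dif\eta=(1-m)x\eta,\qquad\dif\varepsilon=(m+1)\varepsilon x .
\end{equation}
The thick calculus $(\dot{\mc U},\dif)$ of \cite{EQ2} adjoins the images of nilHecke idempotents, with the induced differentials.

\begin{prop}\label{prop-action}
\begin{enumerate}
\item[(i)] For each $i$, the functors $\mf E_i$ and $\mf F_i$ define a $p$-DG action of $\mc U$, and hence of $\dot{\mc U}$.
\item[(ii)] There are $p$-DG isomorphisms $\mf F_i^{(a)}\mf E_j^{(b)}\cong\mf E_j^{(b)}\mf F_i^{(a)}$ for $i\neq j$, and $\mf R\mf E_j^{(b)}\cong\mf E_j^{(b)}\mf R$.
\end{enumerate}
\end{prop}

\begin{proof}
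(i) As in \cite[Section 5.4]{QS}, diagrams of $\mc U$ are placed to the right of a module. An upward strand acts as $\mf F_i$ and a downward strand as $\mf E_i$. By (W2) and Brundan's theorem \cite{Br}, this is an action of $\mc U$. The same theorem shows that $\mc U$ is generated by the upward dot and crossing, $\eta$, $\varepsilon$, and the entries of the inverses of the maps in (W2).

The $2$-morphisms on which the action commutes with $\dif$ are closed under both compositions. They are also closed under matrix inversion, since $\dif(f^{-1})=-f^{-1}\dif(f)f^{-1}$. So it suffices to check the first four generators. The dot and crossing are covered by \eqref{eq-dif}. Without the twist \eqref{eq-Etwist}, both $\eta$ and $\varepsilon$ commute with $\dif$. For a module of weight $\mu$ with $\mu^i=m$, the twist in the target of $\eta$ is $(1-m)x$, and the twist in the source of $\varepsilon$ is $-(m+1)x$. This gives \eqref{eq-cupcap}.

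(ii) The map $\sigma_{ij}$ is given by a crossing in which the $j$-strand moves to the left. By \eqref{eq-dif}, differentiating this crossing produces $-a_{ij}$ times a dot on the $j$-strand. The twist of $\mf E_j$ in the target exceeds that in the source by $a_{ij}$. Hence $\dif\sigma_{ij}=0$. For $\mf R\mf E_j\to\mf E_j\mf R$, the two contributions are $\lambda_r^j$ and $-\lambda_r^j$. Iterating gives $p$-DG isomorphisms for the ordinary powers of the functors. They commute with the nilHecke actions, and so restrict to the divided powers.
\end{proof}

Elias and Qi \cite[Sections 3 and 6]{EQ2} lift \eqref{eq-div}, \eqref{eq-EF} and \eqref{eq-FE} to explicit filtrations in $(\dot{\mc U},\dif)$; see also \cite[Section 5.2]{QS}. Thus, in any $p$-DG action, the left hand side of each relation has a finite $p$-DG filtration whose subquotients are the terms of the right hand side. These filtrations split when $\dif$ is forgotten.

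\subsection{A categorification of tensor products}
\begin{thm}\label{thm-main}
The functors $\mf E_i^{(a)}$ and $\mf F_i^{(a)}$ preserve $\D^f(\dot T^\ula)$ and $\D^c(\dot T^\ula)$. The map $\chi$ restricts to an isomorphism
\[
K_0\bigl(\D^f(\dot T^\ula)\bigr)\cong V_\ula
\]
that takes the symbols of these functors to $E_i^{(a)}$ and $F_i^{(a)}$. Consequently $K_0(\D^c(\dot T^\ula))\cong V_\ula\oplus\ker\chi$.
\end{thm}

\begin{proof}
All the functors are exact on $\mc K(T)$. The functors $\mf F_i^{(a)}$ and $\mf R$ take monomials to monomials, and so preserve $\D^f$.

We show that $\mf E_i^{(b)}P\in\D^f$ for every monomial $P$ and all $b$, by induction on its total number of strands. If $P=\mf RP'$, or if $P=\mf F_j^{(a)}P'$ with $j\ne i$, apply Proposition \ref{prop-action}(ii). Suppose that $P=\mf F_i^{(a)}P'$. If $t\ge0$, the filtration lifting \eqref{eq-EF} builds $\mf E_i^{(b)}P$ from the modules $\mf F_i^{(a-k)}\mf E_i^{(b-k)}P'$, which lie in $\D^f$ by induction. If $t\le0$, then $\mf E_i^{(b)}P$ occurs exactly once in the filtration of $\mf F_i^{(a)}\mf E_i^{(b)}P'$ lifting \eqref{eq-FE}. This module and all the other subquotients lie in $\D^f$ by induction, so $\mf E_i^{(b)}P$ does too. Thus the functors preserve $\D^f$, and therefore also $\D^c$.

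Put $M_\ula=K_0(\D^f(\dot T^\ula))$. By the filtrations and Proposition \ref{prop-action}(ii), this is a weak module. It is integrable because $T_\mu=0$ unless $\mu$ is a weight of $V_\ula$. The map $\chi$ is a map of weak modules.

We prove that $\chi\colon M_\ula\to V_\ula$ is bijective by induction on $r$. For $r=0$ both sides are $\Op$. Let $\ula'=(\lambda_1,\dots,\lambda_{r-1})$. The inductive hypothesis and the functor $\mf R$ give a map
\[
V_{\ula'}\otimes v_{\lambda_r}\cong M_{\ula'}\longrightarrow M_\ula ,
\]
which commutes with all $E_i^{(a)}$. By Proposition \ref{prop-universal}, it extends to a map of weak modules $s\colon V_\ula\to M_\ula$. The composite $\chi s$ is the identity on $V_{\ula'}\otimes v_{\lambda_r}$, and hence everywhere. Every monomial is obtained by applying functors $\mf F_i^{(a)}$ to a module $\mf RP'$, and the monomials span $M_\ula$. So $s$ is surjective, and $\chi$ is its inverse. Finally, $s$ also splits $\chi$ on $K_0(\D^c(\dot T^\ula))$.
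\end{proof}

\section{The compact derived category}\label{sec-compact}
\subsection{Minuscule weights}
For a weight $\xi$ of $V_\lambda$, put $\df(\xi)=\frac12((\lambda,\lambda)-(\xi,\xi))$. This number is nonnegative. It vanishes exactly when $\xi$ is \emph{extremal}, that is, conjugate to $\lambda$ under the Weyl group \cite[Proposition 11.4]{Kac}. We have
\begin{equation}\label{eq-def}
\df(\xi-\alpha_i)=\df(\xi)+\xi^i-1 .
\end{equation}
We call $\lambda$ \emph{minuscule} if all weights of $V_\lambda$ are extremal. This includes $\lambda=0$.

\begin{lem}\label{lem-extremal}
Let $\xi$ be a weight of $V_\lambda$ such that all weights $\xi'\ge\xi$ of $V_\lambda$ are extremal. Then $T^{(\lambda)}_\xi$ is a matrix algebra, and it has a thin monomial $P_\xi$ with $\END(P_\xi)=\Bbbk$. If $\xi^i=d>0$, then $\END(\mf F_iP_\xi)=\Bbbk[x]/(x^d)$.
\end{lem}

\begin{proof}
Suppose that $P_\xi$ has been found and that $\xi^i=d>0$. By \eqref{eq-def}, $\xi+\alpha_i$ is not a weight, so $\mf E_iP_\xi=0$. By adjunction and (W2), the algebra $\END(\mf F_iP_\xi)$ has the basis $1,x,\dots,x^{d-1}$. This proves the last claim.

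We now construct $P_\xi$ by descending induction, starting from $\xi=\lambda$. If $\xi\ne\lambda$, some $\xi'=\xi+\alpha_i$ is a weight, and $(\xi')^i=1$ by \eqref{eq-def}. Take $P_\xi=\mf F_iP_{\xi'}$. The weight space has rank one, so $P_\xi$ is the only indecomposable projective up to shift.
\end{proof}

Call a tuple $\bmu$ \emph{trivial} if each $\mu_j$ either satisfies the hypothesis of Lemma \ref{lem-extremal} for $\lambda_j$ or is not a weight of $V_{\lambda_j}$. Let $\Xi$ be a downward closed set of trivial tuples, listed in an order refining $\preceq$. Omit the tuples whose stratum in (W4) is zero. For each remaining tuple, juxtapose the thin idempotents defining the modules $P_{\mu_j}$. By (W4), these idempotents give a heredity chain in $T$, and hence in $\dot T$. It ends at the ideal generated by the $e_\bmu$ with $\bmu\in\Xi$.

\begin{thm}\label{thm-minuscule}
If all $\lambda_j$ are minuscule, then $\D^f(T^\ula)=\D^c(T^\ula)=\D^f(\dot T^\ula)=\D^c(\dot T^\ula)$. The Grothendieck group of this category is $V_\ula$.
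\end{thm}

\begin{proof}
All tuples are trivial, so the heredity chain exhausts $\dot T_\mu$. By Lemma \ref{lem-heredity}(i), every object of $\D^c(\dot T)$ lies in the triangulated subcategory generated by thin monomials. That subcategory is $\D^f(T)$, the smallest of the four. Now apply Theorem \ref{thm-main}.
\end{proof}

\subsection{The converse}
\begin{thm}\label{thm-converse}
Let $\mf g$ be simply-laced and let $p$ be odd. Suppose that $\lambda_j^i<p$ for all $i,j$, and that some $\lambda_j$ is not minuscule. Then $\chi$ is not injective on $K_0(\D^c(T^\ula))$, nor on $K_0(\D^c(\dot T^\ula))$.
\end{thm}

\begin{proof}
Let $j$ be the first index for which $\lambda=\lambda_j$ is not minuscule. We begin by choosing a maximal non-extremal weight $\xi$ of $V_\lambda$ and a trace $\tau$ of degree $-2$ on $A=T^{(\lambda)}_\xi$.

If some $d=\lambda^i$ is at least $2$, take $\xi=\lambda-\alpha_i$. Then $A=\Bbbk[x]/(x^d)$, and we let $\tau$ be the coefficient of $x$.

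Otherwise all $\lambda^i\le1$, and we take any maximal non-extremal weight $\xi$. Choose $i$ such that $\xi+\alpha_i$ is a weight. By \eqref{eq-def}, the number $d=(\xi+\alpha_i)^i$ equals $\df(\xi)+1\ge2$. We claim that $d=2$. Descend from $\lambda$ to $\xi+\alpha_i$ through weights of $V_\lambda$, one simple root at a time. The $i$th coordinate starts at most at $1$ and increases by at most $1$ in each step. If $d>2$, some weight $\xi'>\xi+\alpha_i$ on this path has $(\xi')^i=2$. Then $\xi'-\alpha_i>\xi$ is a non-extremal weight, a contradiction. Thus $d=2$ and $\df(\xi)=1$. The cyclotomic algebra $A$ has a nondegenerate trace of degree $-2\,\df(\xi)=-2$ by \cite[Proposition 3.10]{SVV}, and we take it as $\tau$.

In both cases $2\le d<p$. By Lemma \ref{lem-extremal}, every thin monomial of $A$ is, as a module, a sum of shifts of some $Q_l=\mf F_lP_{\xi+\alpha_l}$, and $\END(Q_l)=\Bbbk[x]/(x^d)$. So these modules exhaust the indecomposable projectives. Also $\tau(x)\ne0$ on each of their endomorphism algebras; in the second case this follows from nondegeneracy. By Lemma \ref{lem-simples}, the hypotheses of Lemma \ref{lem-trace} hold for a set of representatives. Fix one representative $Q_i$.

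Consider the tuple $\bmu=(\lambda_1,\dots,\lambda_{j-1},\xi,\lambda_{j+1},\dots,\lambda_r)$. If $\bmu'\prec\bmu$, then $\mu_j'>\xi$ and $\mu_l'=\lambda_l$ for $l>j$. Since $\lambda_1,\dots,\lambda_{j-1}$ are minuscule, $\bmu'$ is trivial. Hence the ideal $J$ generated by these $e_{\bmu'}$ is the last term of a heredity chain. By (W4), the functor $M\mapsto(M/MJ)e_\bmu$ maps $\mc K(T)$ to $\mc K(A)$. Composing it with Lemma \ref{lem-trace} gives a homomorphism $c\colon K_0(\mc K(T))\to\Bbbk$.

Let $\kappa$ be the word obtained by placing the black letters of $Q_i$ directly after the $j$th red letter, and let $x$ be the dot on its last black strand. Put $P=e(\kappa)T$, and let $P'$ be the same module with differential $\dif+x$. This is $p$-nilpotent, by the first equality in \eqref{eq-twist} with $a=1$. We have
\[
\chi([P']-[P])=0,\qquad c([P']-[P])=\tau(x)\neq0 .
\]
It remains to show that $P'\in\D^c(T)$, since $\D^c(T)\subset\D^c(\dot T)$.

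Let $N$ be the cone of a bar resolution of $P'$ over $T$. It is acyclic and projective over $T$. By Lemma \ref{lem-heredity}(ii), both $\HOM_T(P',NJ)$ and $N/NJ$ are acyclic. Furthermore, $(N/NJ)e(\kappa)$ is an acyclic module over $e(\kappa)(T/J)e(\kappa)=\Bbbk[x]/(x^d)$. By Proposition \ref{prop-twist}, it stays acyclic with the differential $\dif-x$. In other words, $\HOM_T(P',N/NJ)$ is acyclic. Hence so is $\HOM_T(P',N)$, and the map $P'\to N$ is null-homotopic. Therefore $P'$ is a homotopy summand of its bar resolution. It is then cofibrant and finitely generated, and so compact.
\end{proof}

The weight spaces of $V_\ula$ have finite rank, and $\chi$ is surjective for $\dot T$. So in the situation of the theorem, $K_0(\D^c(\dot T^\ula))$ is not even abstractly isomorphic to $V_\ula$ as a weight graded $\Op$-module.

\begin{cor}
Let $\mf g=\mf{sl}_2$ and $0\le d_1,\dots,d_r<p$. Then $K_0(\D^c(\dot T^{\mathbf d}))\cong V_{d_1}\otimes\cdots\otimes V_{d_r}$ if and only if all $d_j\le1$.\hfill$\square$
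\end{cor}

\section{Deformed Webster algebras}\label{sec-deformed}
In this section $\mf g=\mf{sl}_2$ and $\mathbf d=(d_1,\dots,d_r)$ is arbitrary. We use the cyclotomic quotient of the deformed Webster algebra of \cite{KS,KLSY}. Differentials on such deformations were introduced by Yonezawa \cite{Yo}.

\subsection{Definitions}
Attach to the $j$th red strand a set $z^{(j)}$ of $d_j$ variables of degree two, with $\dif z=z^2$. Let $S=\bigotimes_j\Sym_{d_j}$ be the algebra of polynomials symmetric in each set, and put $f_j(x)=\prod_{z\in z^{(j)}}(x-z)$. Repeat the definition of $T$ over $S$, letting $\lpsi$ act by $f_j(x_k)$. Call the result $\TT=\TT^{\mathbf d}$. The basis statement in (W1) holds over $S$ \cite{KLSY}, and $\TT\otimes_S\Bbbk=T$.

In \eqref{eq-poldif}, let $\dif$ also act on $S$, and add $\sum_jn_j\mathtt e_1(z^{(j)})$ to $\omega_\kappa$. Here $n_j$ is the number of black strands to the right of the $j$th red strand. Since $\dif f_j(x)=(d_jx+\mathtt e_1(z^{(j)}))f_j(x)$, the formulas \eqref{eq-dif} are unchanged except for
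\begin{equation}\label{eq-defdif}
\dif\rpsi=\mathtt e_1(z^{(j)})\rpsi .
\end{equation}
Monomials and the thick algebra $\dot\TT$ are defined as before.

\subsection{A filtration of morphism spaces}
Let $\TT'$ be the algebra for $(d_1,\dots,d_{r-1})$, and write $d=d_r$ and $z=z^{(r)}$. For a monomial $P$ of $\TT'$, put $P|c=\mf F^{(c)}\mf RP$. The filtration lifting \eqref{eq-div} is defined within the nilHecke algebra. It shows that every monomial of $\TT$ is filtered by shifts of modules $P|c$. Let $J_k\subset\TT$ be generated by the idempotents having at most $k$ black strands to the right of the last red one, and put $J_{-1}=0$.

Consider the algebra
\[
C_k=e_k\bigl((\nh_k\otimes\Sym_d)/(f_r(x_1))\bigr)e_k .
\]
It is the equivariant cohomology of the Grassmannian of $k$-planes in $d$-space; see \cite{Ro}. Thus $C_k=0$ for $k>d$, and otherwise $C_k\cong\Sym_k(x)\otimes\Sym_{d-k}(y)$ with $z=x\sqcup y$. It is free of rank $\binom dk$ over $\Sym_d$. On $k$ black strands following the last red one, $f_r(x_1)=\rpsi\lpsi$ lies in $J_{k-1}$. So $C_k$ acts on $P|k$ modulo $J_{k-1}$.

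For $k\le c$ we have maps
\[
v_{c,k}\colon P|c\longrightarrow(\mf F^{(c-k)}P)|k,\qquad u_{c,k}\colon(\mf F^{(c-k)}P)|k\longrightarrow P|c .
\]
The first splits the thick strand into thicknesses $c-k$ and $k$, and moves the left part past the red strand. The second moves that part back and merges. The differential of a splitter into thicknesses $(a,b)$ is $-b\,\mathtt e_1$ on the left leg. The differential of the merger is $-a\,\mathtt e_1$ on the right leg \cite{EQ2}. Together with \eqref{eq-dif} and \eqref{eq-defdif}, this gives
\begin{equation}\label{eq-uv}
\dif v_{c,k}=(d-k)\,\mathtt e_1(x')\,v_{c,k},\qquad
\dif u_{c,k}=(c-k)\,u_{c,k}\bigl(\mathtt e_1(z)-\mathtt e_1(x)\bigr).
\end{equation}
Here $x'$ denotes the dots on the $c-k$ moving strands, and $x$ those on the $k$ remaining ones. Note that the first twist involves only $\TT'$, and the second only $C_k$.

\begin{lem}\label{lem-basis}
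The algebra $\TT$ is free over $S$. For $k\le\min(c,c')$, the map $f\otimes g\mapsto u_{c',k}(f\otimes g)v_{c,k}$ is a bijection
\[
\HOM_{\TT'}(\mf F^{(c-k)}Q,\mf F^{(c'-k)}P)\otimes C_k\longrightarrow
\HOM_\TT\bigl(Q|c,\ (P|c')J_k/(P|c')J_{k-1}\bigr).
\]
For $k>\min(c,c')$ the target is zero.
\end{lem}

\begin{proof}
Consider a permutation in which exactly $k$ black strands both start and end to the right of the last red strand. It has a reduced diagram of the following shape: permute the $c$ strands, move $c-k$ of them to the left, permute on each side of the red strand, move $c'-k$ strands to the right, and permute the $c'$ strands. We have $\nh_ce_c=\Bbbk[x_1,\dots,x_c]\psi_{w_0}$ and $e_{c'}\nh_{c'}=e_{c'}\Bbbk[x_1,\dots,x_{c'}]$. Dots, and crossings among the moving strands, slide through the red strand. Hence every map $Q|c\to P|c'$ is a sum of maps $u_{c',k}(f\otimes g)v_{c,k}$ with $g\in\Sym_k\otimes\Sym_d$ and $k\le\min(c,c')$. Apply this to both factors of a map through a monomial $X|k$, and work modulo $J_{k-1}$. This proves surjectivity and the last assertion.

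For injectivity we count ranks. Let $\mathbb K$ be the field of rational functions in all the variables $z^{(j)}$, and let $Z$ be a set of $n$ of these variables. In $\Pol\otimes_S\mathbb K$, set each symmetric polynomial in $x_1,\dots,x_n$ equal to its value at $Z$. The quotient has a basis of delta functions $\delta_{\kappa,\sigma}$, indexed by words $\kappa$ and bijections $\sigma$ from the black strands to $Z$. Call $(\kappa,\sigma)$ \emph{admissible} if each black strand lies to the right of the red strand that carries its variable.

The admissible functions span a submodule $L_Z$, because $\lpsi$ kills a function that would become inadmissible. No word beginning with a black letter is admissible, so $L_Z$ is a left module over $\TT\otimes_S\mathbb K$. The dots and idempotents separate its basis vectors, and the crossings connect any two of them. Hence the nonzero $L_Z$ are absolutely simple. They are pairwise non-isomorphic, having distinct central characters.

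Let $m_Z(P)$ be the rank on $L_Z$ of the idempotent defining a monomial $P$. By the density theorem,
\[
\dim_{\mathbb K}\HOM_\TT(Q,P)\otimes_S\mathbb K\ \ge\ \rho(Q,P):=\sum_Zm_Z(Q)m_Z(P).
\]
Write $Z=Z'\sqcup Z''$ with $Z''=Z\cap z$ of size $k$. In an admissible bijection, $Z''$ is assigned to strands following the last red one. Since $e_c$ cuts dimensions by $c!$, counting gives $m_Z(P|c)=m_{Z'}(\mf F^{(c-k)}P)$ for $k\le c$, and $m_Z(P|c)=0$ otherwise. Therefore
\[
\rho(Q|c,P|c')=\sum_k\binom dk\rho(\mf F^{(c-k)}Q,\mf F^{(c'-k)}P).
\]
By induction on $r$, the morphism spaces of $\TT'$ are free of rank $\rho$. Surjectivity then provides $\rho(Q|c,P|c')$ generators of $\HOM_\TT(Q|c,P|c')$ over $S$. By the inequality they form a basis. This proves injectivity and completes the induction.
\end{proof}

A finitely generated $\TT$-module that is free over $S$ is projective if its reduction to $T$ is projective. A map between projectives is invertible if its reduction is. By Lemma \ref{lem-basis}, therefore, (W2) and the isomorphism $\mf R\mf E\cong\mf E\mf R$ lift to $\TT$. The proof of Proposition \ref{prop-action} does not involve $\dif\rpsi$, so it applies unchanged. Define $\chi$ by first applying $(\mbox{-})\otimes_S\Bbbk$. The proof of Theorem \ref{thm-main} now gives an action of $\dot{\mc U}$ and an isomorphism
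\begin{equation}\label{eq-deformed-f}
K_0\bigl(\D^f(\dot\TT^{\mathbf d})\bigr)\cong V_{d_1}\otimes\cdots\otimes V_{d_r}.
\end{equation}

\subsection{Stratifying the derived category}
\begin{thm}\label{thm-deformed}
For every $p$ and $\mathbf d$, we have $\D^f(\dot\TT^{\mathbf d})=\D^c(\dot\TT^{\mathbf d})$. This category carries an action of $(\dot{\mc U},\dif)$, and its Grothendieck group is $V_{d_1}\otimes\cdots\otimes V_{d_r}$.
\end{thm}

\begin{proof}
In view of \eqref{eq-deformed-f}, only the equality of categories remains. We prove by induction on $r$ that $\D^f(\dot\TT\otimes C)=\D^c(\dot\TT\otimes C)$ for every finite tensor product $C$ of algebras $\Sym_n$. The case $r=0$ is Lemma \ref{lem-sym}. In the inductive step all modules are tensored with $C$, which we omit from the notation. We work in the derived category of $\dot\TT$.

Put $\Delta_k(P)=(P|k)/(P|k)J_{k-1}$. This module has a commuting $p$-DG action of $C_k$. By Lemma \ref{lem-basis} and the first formula in \eqref{eq-uv}, for every $p$-DG $C_k$-module $N$ we have
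\begin{equation}\label{eq-standard}
\HOM\bigl(Q|c,\ N\otimes_{C_k}\Delta_k(P)\bigr)\cong\HOM_{\TT'}(\mf F^{(c-k)}Q,P)\otimes N .
\end{equation}
Here the first factor carries a twisted differential independent of $N$. The twist is trivial for $c=k$, and the factor is zero for $c<k$. Thus $N\mapsto N\otimes_{C_k}\Delta_k(P)$ preserves quasi-isomorphisms.

By the same lemma and the second formula in \eqref{eq-uv}, the map $u_{c,k}$ induces a $p$-DG isomorphism
\[
N_{c-k}\otimes_{C_k}\Delta_k(\mf F^{(c-k)}P)\cong(P|c)J_k/(P|c)J_{k-1},
\]
where $N_a$ is $C_k$ with differential $\dif+a\,\mathtt e_1(y)$. By Lemma \ref{lem-sym}, $N_a$ is quasi-isomorphic to an object of $\D^f(C_k)$. Hence the right hand side lies in the triangulated subcategory $\mc E_k$ generated by the shifts of all the modules $\Delta_k(P)$.

Let $\D_k$ be generated by the shifts of the $P|c$ with $c\le k$. Induction on $k$ now shows that $(P|k)J_{k-1}\in\D_{k-1}$, and that $\D_k$ is generated by $\D_{k-1}$ and $\mc E_k$. By \eqref{eq-standard}, there are no nonzero morphisms from $\D_{k-1}$ to $\mc E_k$. It follows that
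\[
\mathbf R\HOM(\Delta_k(Q),\Delta_k(P))\cong\HOM(Q|k,\Delta_k(P))\cong\HOM_{\TT'}(Q,P)\otimes C_k .
\]
So derived tensor product with the bimodule $\bigoplus_P\Delta_k(P)$ is an equivalence from $\D^f(\dot\TT'\otimes C_k)$ to $\mc E_k$. By the inductive hypothesis, applied with $C_k\otimes C$, the category $\mc E_k$ is idempotent complete.

Finally, every $X\in\D_k$ lies in a functorial triangle $X'\to X\to X''$ with $X'\in\D_{k-1}$ and $X''\in\mc E_k$. An idempotent endomorphism of $X$ induces one of $X'$. The corresponding summand of $X$ is therefore an extension of a summand of $X''$ by a summand of $X'$. By induction on $k$, each $\D_k$ is closed under direct summands. In a fixed weight, $\D_k=\D^f(\dot\TT)$ for large $k$. The theorem follows.
\end{proof}

\end{document}
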